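\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\X}{\tilde{X}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\LD}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
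\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Qv}{Q^{\vee}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{A Verlinde Formula for the\\ Automorphism Equivariant Hitchin Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an automorphism of a compact Riemann surface of genus at least two. Andersen and Mistegård introduced the graded trace of $f$ on the cohomology of the determinant line bundle over a moduli space of Higgs bundles. For rank two, odd degree and $f$ of odd prime order they expressed it as a sum of cohomological pairings. We evaluate this index in closed form for $f$ of any order, any simple simply connected group and any invariant parahoric structure. This includes Higgs bundles of every rank with fixed determinant of every degree. The answer is a finite sum over Bethe roots of products of deformed Gauss sums. After the grading is rescaled by the order of $f$, the unmarked index is an invariant of the oriented mapping torus.
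\end{abstract}

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq2$, and let $f\in\Aut(X)$ have order $N\geq 1$. Put $\Gamma=\langle f\rangle$, and let $\pi:X\to\X$ be the quotient, of genus $\tg$. Let $G$ be a simple simply connected complex group of rank $r$. We write $T$ for a maximal torus, $W$ for the Weyl group, $R\supset R_+$ for the roots and the positive roots, $\rho$ for the Weyl vector, $\vartheta$ for the highest root and $h$ for the dual Coxeter number. The invariant form with $\ip{\vartheta}{\vartheta}=2$ identifies $\ft$ with $\ft^*$ and embeds the coroot lattice $\Qv$ in the weight lattice $P$. Let $A\subset\ft_\R$ be the closed fundamental alcove and $A^\circ$ its interior.

Fix an integer $k\geq0$. A \emph{marking} is a finitely supported function $y\mapsto a_y$ from $\X$ to the rational points of $A$, with $ka_y\in P$. Put $a_x=a_{\pi(x)}$. Let $\fN_a$ be the stack of torsors under the parahoric group scheme on $X$ whose Lie algebra at $x$ is
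\begin{equation}\label{eq:parahoric}
\ft[[z]]\oplus\bigoplus_{\alpha\in R}z^{\lceil\ip{\alpha}{a_x}\rceil}\fg_\alpha[[z]].
\end{equation}
Thus $\fN=\fN_0$ is the stack of $G$-bundles. The stack of Higgs bundles $\fM_a=T^*\fN_a$ has the expected dimension \cite{BKV}, and $\To=\C^*$ acts on it by scaling the Higgs field. Let $\fM_a^{ss}$ be its semistable locus for the weights $a$.

Let $\LD$ be the positive generator of $\Pic(\fN)$, linearized so that $\Gamma$ acts trivially on its fibre at the trivial bundle. Automorphisms always act by push-forward. Choose a finite set $S\subset\X$ containing the branch points and the support of $a$. Let $B$ be the Borel subgroup with roots $-R_+$, and let $\fP_S$ be the stack of $G$-bundles with a $B$-reduction at each $x\in\pi^{-1}(S)$. The reduction at $x$ and a weight $\mu$ define a line bundle $L_x^\mu$. The fibres of $\fP_S\to\fN_a$ are flag varieties, on which $\LD^k\otimes\bigotimes_xL_x^{ka_x}$ is trivial. This bundle therefore descends to an equivariant line bundle $\LD_{k,a}$ on $\fN_a$, which we pull back to $\fM_a$. Let $H^i_j$ denote the part of $H^i$ of degree $j$ in the Higgs field.

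\begin{definition}[after \cite{AM}]
The \emph{automorphism equivariant Hitchin index} is
\begin{equation}\label{eq:index}
\chi_\To(\fM_a^{ss},\LD_{k,a},f)(t)=\sum_{i,j}(-1)^i\tr\bigl(f\mid H^i_j(\fM_a^{ss},\LD_{k,a})\bigr)\,t^j .
\end{equation}
\end{definition}

Our $t$ is the inverse of the variable in \cite{AM}.

\paragraph*{Earlier Work.}
For $f=1$ the series \eqref{eq:index} is given by the equivariant Verlinde formula. It was proposed by Gukov and Pei \cite{GP} and proved by Andersen, Gukov and Pei \cite{AGP} and by Halpern-Leistner \cite{HL}, using the index formula of Teleman and Woodward \cite{TW}. Trapeznikova \cite{Tr} has recently given residue formulas in ranks two and three, also for $f=1$.

The case $f\neq1$ is due to Andersen and Mistegård \cite{AM}. They assume that the rank is two, the degree is odd and $N$ is an odd prime. Their main theorem writes the index as a sum of integrals over the $\To$-fixed components of moduli spaces of parabolic Higgs bundles on $\X$. They leave the evaluation of these integrals to future work, except when $f$ acts freely. Theorem \ref{thm:main} below evaluates the index and removes all three assumptions.

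In physics, Closset, Kim and Willett \cite{CKW} wrote partition functions of three-dimensional $\mathcal N=2$ gauge theories on Seifert manifolds as sums over Bethe vacua of products of ``fibering operators''. Our formula has the form predicted there. We have not compared normalizations.

\paragraph*{Method.}
We follow the strategy of Teleman and Woodward. Hecke transformations show that the index is supported at regular points of $T$, and localization shows that only $T$-bundles contribute there. To include $f$, we perform Hecke transformations along a whole free orbit. We then remove the non-abelian strata by Thomason's concentration theorem, and compute the rest by the Lefschetz formula on the Jacobian. The passage to the semistable locus is Halpern-Leistner's argument.

\subsection{Bethe Roots and Local Factors}

Put $\kappa=k+h$, $q=t^N$ and $e(\xi)=\exp(2\pi i\xi)$. Let $R_0$ be the multiset of weights of $\fg$, that is, $R$ together with $r$ zeros. For $u=e(\xi)\in T$ define
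\begin{gather*}
b(\xi)=\kappa\xi-\frac1{2\pi i}\sum_{\alpha\in R}\alpha\log(1-qu^\alpha),\qquad
H(u)=db=\kappa\ip{\cdot}{\cdot}+\sum_{\alpha\in R}\frac{qu^\alpha}{1-qu^\alpha}\,\alpha^2,\\
\Delta(u)=u^\rho\prod_{\alpha\in R_+}(1-u^{-\alpha}),\qquad
\theta(u)=\frac{\prod_{\alpha\in R}(1-u^\alpha)\prod_{\alpha\in R_0}(1-qu^\alpha)}{\det H(u)} .
\end{gather*}
Determinants of bilinear forms are taken in a basis of $\Qv$. Logarithms and fractional powers are expanded as power series in $t$.

For each $\nu\in P$ the \emph{Bethe equation} $b(\xi)=\nu$ has a unique solution $\xi_\nu=\nu/\kappa+O(q)$ in $\ft[[q]]$. Put $u_\nu=e(\xi_\nu)$. By uniqueness, $\xi_{w\nu+\kappa\beta}=w\xi_\nu+\beta$ for $w\in W$ and $\beta\in\Qv$. Call $\nu$ \emph{regular} if $\Delta(e(\nu/\kappa))\neq0$. The group $W\ltimes\kappa\Qv$ acts freely on the regular weights, with fundamental domain $P\cap\kappa A^\circ$. If $\nu$ is not regular, then $u_\nu$ is fixed by a reflection, so $\Delta(u_\nu)=0$.

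For $y\in\X$ let $n_y$ be the ramification index. The reduced fibre $[y]=\pi^{-1}(y)$ has $N_y=N/n_y$ points. The automorphism $f^{N_y}$ acts on the tangent line at each of them by $\zeta_y=e(c_y/n_y)$, where $0\leq c_y<n_y$ and $\gcd(c_y,n_y)=1$. Put
\[
t_y=t^{N_y}=q^{1/n_y},\qquad D_y(z)=\prod_{j=1}^{n_y-1}(1-\zeta_y^{-j}z)^{-j/n_y}.
\]
Let $s(c,n)=\sum_{j=1}^{n-1}(\!(j/n)\!)(\!(cj/n)\!)$ be the Dedekind sum, where $(\!(\cdot)\!)$ is the sawtooth function.

\begin{definition}\label{def:local}
Let $\nu$ be regular and $y\in S$. For $\delta\in\ft_\R$ put $v_\delta=e\bigl((\xi_\nu+c_y\delta)/n_y\bigr)$ and
\[
\Psi_y(\delta)=n_y^{-r/2}\,e\Bigl(-\frac{\dim G}{2}s(c_y,n_y)-\frac{\kappa c_y|\delta|^2+2\ip{\nu}{\delta}}{2n_y}\Bigr)\prod_{\alpha\in R_0}D_y(t_yv_\delta^\alpha).
\]
The \emph{local factor} with insertion $U\in\C[T]^W[[t]]$ is
\[
\cG_y(\nu,U)=\sum_{\delta\in\Qv/n_y\Qv}\Psi_y(\delta)\frac{\Delta(v_\delta)}{\Delta(u_\nu)}\,U(v_\delta).
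\]
\end{definition}

The marking determines the insertions
\begin{equation}\label{eq:U}
U_y(v)=\sum_{w\in W}w\left(\frac{v^{ka_y}\,\tau_{y,a_y}(v)}{\prod_{\alpha\in R_+}(1-v^{-\alpha})}\right),\qquad
\tau_{y,a}(v)=\frac{\prod_{\ip{\alpha}{a}=-1}(1-t_y\zeta_yv^\alpha)}{\prod_{\ip{\alpha}{a}>0}(1-t_yv^\alpha)} .
\end{equation}
In particular $U_y=1$ when $a_y=0$.

\subsection{The Verlinde Formula}

\begin{theorem}\label{thm:main}
For every automorphism $f$, every level $k\geq0$ and every marking $a$,
\begin{equation}\label{eq:main}
\chi_\To(\fM_a^{ss},\LD_{k,a},f)(t)=\sum_{\nu\in P\cap\kappa A^\circ}\theta(u_\nu)^{1-\tg}\prod_{y\in S}\cG_y(\nu,U_y).
\end{equation}
\end{theorem}

For $a=0$ and $k\geq1$ the higher cohomology vanishes, by Halpern-Leistner and Teleman \cite{HL}. Theorem \ref{thm:main} then gives the character of the whole group $\Aut(X)$ on each $H^0_j(\fM_0^{ss},\LD^k)$. For a general marking we make no vanishing claim. Groups that are not simply connected are not treated.

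\subsubsection{Fixed Determinant}

Let $G=\SL(m,\C)$ and let $\Lambda$ be a $\Gamma$-equivariant line bundle on $X$. By Hilbert's Theorem 90 it has an invariant rational section, so $\Lambda\cong\cO(-\sum_yd_y[y])$. Tensoring all bundles with a fixed equivariant line bundle, we may assume $0\leq d_y<m$. Let $a_y$ be the $d_y$'th fundamental weight, or zero if $d_y=0$.

Then \eqref{eq:parahoric} is the Lie algebra of $\SL(E_0)$, where $E_0=\bigoplus_{i=1}^m\cO(-\sum_{d_y\geq i}[y])$. Hence $\fM_a^{ss}$ is the stack of semistable trace-free Higgs bundles of rank $m$ and determinant $\Lambda$. The bundle $\LD_{k,a}$ is the $k$'th power of the inverse determinant of cohomology. If $\deg\Lambda$ is prime to $m$, then $\fM^{ss}_a$ is a $\mu_m$-gerbe over the smooth moduli space $\M$, and $\LD_{m,a}$ descends to the ample determinant line bundle $\LD_\Lambda$ on $\M$.

\begin{theorem}\label{thm:vb}
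For any rank $m$ and any equivariant determinant $\Lambda$, the local factors in \eqref{eq:main} are
\begin{equation}\label{eq:shift}
\cG_y(\nu,U_y)=(-1)^{d_y(m-d_y)}\,e\Bigl(\frac{kc_yd_y(m-d_y)}{2mn_y}\Bigr)\sum_{\delta\in(\Qv-a_y)/n_y\Qv}\Psi_y(\delta)\frac{\Delta(v_\delta)}{\Delta(u_\nu)} .
\end{equation}
Suppose that $\deg\Lambda$ is prime to $m$. For $k'\geq0$ the series $\chi_\To(\M,\LD_\Lambda^{k'},f)$ is given by \eqref{eq:main} with $k=mk'$, and for $k'\geq1$ it is the graded trace of $f$ on $H^0$. For all $k'\in\Z$ it is a rational function of $t$, and
\begin{equation}\label{eq:duality}
\chi_\To(\M,\LD_\Lambda^{-k'},f)(t)=t^{-(m^2-1)(g-1)}\,\chi_\To(\M,\LD_\Lambda^{k'},f^{-1})(t^{-1}).
\end{equation}
\end{theorem}

For $m=2$ this evaluates the index of \cite{AM} at every integer level. A different linearization of $\LD_\Lambda$ only multiplies the series by a root of unity.

Explicitly, for $m=2$ the sum in \eqref{eq:main} runs over $j=1,\dots,k+1$. Let $\eta_j=j/\kappa+O(q)$ solve
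\[
\kappa\eta-\frac1{\pi i}\log\frac{1-qe(\eta)}{1-qe(-\eta)}=j .
\]
Put $Q_j=1-2q\cos2\pi\eta_j+q^2$ and $\eta_{j,l}=(\eta_j+cl)/n$, where $(n,c,d)=(n_y,c_y,d_y)$. Then
\begin{gather*}
\theta_j=\frac{2(1-q)\,Q_j^2\sin^2\pi\eta_j}{\kappa Q_j+4q\cos2\pi\eta_j-4q^2},\\
\cG_y(j)=\frac{(-1)^d}{\sqrt n}\,e\Bigl(\frac{kcd}{4n}-\frac32s(c,n)\Bigr)\sum_{\substack{l\bmod 2n\\ l\equiv d\ (2)}}e\Bigl(-\frac{\kappa cl^2+2jl}{4n}\Bigr)\frac{\sin\pi\eta_{j,l}}{\sin\pi\eta_j}\prod_{\epsilon=-1,0,1}D_y\bigl(t_ye(\epsilon\eta_{j,l})\bigr).
\end{gather*}

\subsubsection{The Galois Case}

The following was proved in \cite{AM} for rank two, odd degree and odd prime order.

\begin{corollary}\label{cor:galois}
Suppose that $\Gamma$ acts freely. Let $\tilde\fM_a^{ss}$ and $\tilde\LD_{k,a}$ be defined on $\X$ by the same marking. Then
\[
\chi_\To(\fM_a^{ss},\LD_{k,a},f)(t)=\chi_\To(\tilde\fM_a^{ss},\tilde\LD_{k,a},1)(t^N).
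\]
\end{corollary}

\subsubsection{Determination by the Mapping Torus}

The mapping torus $M_f$ is Seifert fibred over $\X$. In the setting of \cite{AM} the index was shown to be determined by the Seifert invariants. In general $M_f$ determines neither $g$ nor $N$, and the invariant statement uses the variable $q$.

\begin{corollary}\label{cor:top}
The series $\chi_\To(\fM_a^{ss},\LD_{k,a},f)(q^{1/N})$ depends only on $G$, $k$ and the oriented Seifert fibration of $M_f$ with its fibres labelled by $a$. For $a=0$ it depends only on $G$, $k$ and the oriented homeomorphism type of $M_f$.
\end{corollary}

\subsection{Organization}

Section \ref{sec:fixed} describes the $f$-fixed $T$-bundles and computes the characters we need on them. Section \ref{sec:hecke} establishes the Hecke symmetry. Theorems \ref{thm:main} and \ref{thm:vb} are proved in Section \ref{sec:loc}. Section \ref{sec:QT} contains the proofs of the corollaries and an example.

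Throughout, $\chi_f$ is the alternating trace of $f$ on cohomology and $p$ is the projection along $X$. We write $\bar c_y$ for an inverse of $c_y$ modulo $n_y$. We fix a point $o\in\X\setminus S$ and put $S^+=S\cup\{o\}$.

\section{The Fixed Locus}\label{sec:fixed}

\subsection{Equivariant Torus Bundles}

Let $\Pic_T=\Pic(X)\otimes\Qv$ and $J=\Pic^0(\X)\otimes\Qv$. Let $\mathcal Q$ be the Poincaré $T$-bundle on $J\times\X$ that is trivial on $J\times\{o\}$. For each $y\in S$ fix representatives of $\Qv/n_y\Qv$. Let $\mathcal I$ be the set of tuples $(\delta_y)_{y\in S^+}$ in which $\delta_y$ is one of these representatives for $y\in S$, and $\delta_o\in\Qv$ is arbitrary. Such a tuple defines a family of $T$-bundles
\[
F=\cO\Bigl(\sum_{y\in S^+}\delta_y[y]\Bigr)\otimes\pi^*\mathcal Q\longrightarrow J\times X
\]
of degree $N\bar\gamma$, where $\bar\gamma=\sum_{y\in S^+}\delta_y/n_y$. It carries a canonical lift $\phi_0$ of $f$ with $\phi_0^N=1$. Let $H'$ be the sum of the non-trivial eigenspaces of $f$ in $H^1(X,\cO)$.

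\begin{lemma}\label{lem:cover}
These families define an étale covering $\mathcal I\times J\to\Pic_T^f$ of degree $N^r$. The normal bundle of $\Pic_T^f$ is trivial with fibre $H'\otimes\ft$.
\end{lemma}

\begin{proof}
An equivariant line bundle descends to $\X$ exactly when the stabilizers act trivially on its fibres. Hence $\mathcal I\times J$ is the group of isomorphism classes of equivariant $T$-bundles. A lift of $f$ to an invariant $T$-bundle can be rescaled so that its $N$'th power is the identity. The homomorphism to $\Pic^f_T$ is therefore onto, and its kernel is $\Hom(\Gamma,T)$. The last statement holds because $f$ is a group automorphism of $\Pic_T$.
\end{proof}

\subsection{Characters}

Fix a tuple in $\mathcal I$. For $\xi\in\ft$ put
\[
\phi=e(\xi/N)\phi_0,\qquad u=e(\xi),\qquad v_y=e\bigl((\xi+c_y\delta_y)/n_y\bigr).
\]
Then $\phi^N=u$, and $\phi^{N_y}$ acts on the fibres of $F$ over $[y]$ by $v_y$. For a virtual $T\times\Gamma$-bundle on $J$, let $\ch_\phi$ be the sum of the Chern characters of its $\phi$-eigenbundles, weighted by the eigenvalues.

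There is a linear map $\omega$ from symmetric bilinear forms on $\ft$ to $H^2(J,\C)$ such that, for $\mu\in P$, the class $\omega(\mu^2)$ is the pullback of the theta class under $\mu:J\to\Pic^0(\X)$. In a symplectic basis of $H^1(\X)$ one reads off
\begin{equation}\label{eq:gauss}
\int_J\exp\omega(H)=(\det H)^{\tg}.
\end{equation}
Put $\omega_0=\omega(\ip{\cdot}{\cdot})$. We shall often use $\sum_{\alpha\in R}\alpha^2=2h\ip{\cdot}{\cdot}$ and Hurwitz's formula
\begin{equation}\label{eq:hurwitz}
1-g=N(1-\tg)-\tfrac12\sum_{y\in S}N_y(n_y-1).
\end{equation}
For $\mu\in P$ let $F^\mu$ be the associated line bundle, and put $\mathcal V_\mu=Rp_*F^\mu$. We write $\lambda_{-t}=\sum_j(-t)^j\wedge^j$ and $\Sym_t=\sum_jt^j\Sym^j$.

\begin{lemma}\label{lem:det}
We have
\[
\ch_\phi\lambda_{-t}(\mathcal V_\mu)=(1-qu^\mu)^{1-\tg+\ip{\mu}{\bar\gamma}}\,\exp\Bigl(\frac{Nqu^\mu}{1-qu^\mu}\,\omega(\mu^2)\Bigr)\prod_{y\in S}D_y(t_yv_y^\mu).
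\]
\end{lemma}

\begin{proof}
In cohomological degree zero, minus the logarithm of the left side is $\sum_{j\geq1}t^j\tr(\phi^j)/j$. By the Lefschetz and Riemann--Roch formulas on $X$,
\[
\tr(\phi^j)=\sum_{y:\,N_y\mid j}\frac{N_y\,(v_y^\mu)^{j/N_y}}{1-\zeta_y^{-j/N_y}}\quad(N\nmid j),\qquad
\tr(\phi^j)=(u^{\mu})^{j/N}\bigl(N\ip{\mu}{\bar\gamma}+1-g\bigr)\quad(N\mid j).
\]
On the other hand,
\[
-\log D_y(z)=\sum_{n_y\nmid l}\frac{z^l}{l(1-\zeta_y^{-l})}-\frac{n_y-1}2\sum_{n_y\mid l}\frac{z^l}l .
\]
Together with \eqref{eq:hurwitz} this proves the formula in degree zero.

The bundle $\pi_*F^\mu$ is a sum of $N$ eigen-line bundles, one for each $N$'th root $z$ of $u^\mu$. Each is the product of $\mathcal Q^\mu$ with a line bundle from $\X$. By Grothendieck--Riemann--Roch, the corresponding summand of $\mathcal V_\mu$ has Chern character equal to its rank minus $\omega(\mu^2)$. It contributes $(1-tz)^{\rank}\exp\bigl(\omega(\mu^2)\,tz/(1-tz)\bigr)$. Finally $\sum_ztz/(1-tz)=Nqu^\mu/(1-qu^\mu)$.
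\end{proof}

\begin{lemma}\label{lem:dedekind}
Put $C=\det(1-f^{-1}\mid H')$ and $\varepsilon=\det(-f\mid H')$. Then
\[
\varepsilon^{|R_+|}C^{-r}=N^{r(1-\tg)}\prod_{y\in S}n_y^{-r/2}\,e\Bigl(-\frac{\dim G}2s(c_y,n_y)\Bigr).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:det} with $\mu=0$ gives the Chevalley--Weil formula: for $0<j<N$, the eigenvalue $e(j/N)$ occurs in $H'$ with multiplicity
\[
m_j=\tg-1+\sum_{y\in S}\{-\bar c_yj/n_y\},
\]
where braces denote the fractional part. Thus $m_j+m_{N-j}=2\tg-2+\#\{y:n_y\nmid j\}$. The product of $|1-e(j/N)|$ over $0<j<N$ is $N$, and over the multiples of $n_y$ in this range it is $N_y$. Hence $|C|^2=N^{2\tg-2}\prod_yn_y$.

Put $\Sigma=\sum_jm_j(\!(j/N)\!)$. Then $\varepsilon=e(\Sigma)$ and $C=|C|\,e(-\Sigma/2)$. By the distribution relation for the sawtooth function,
\[
\Sigma=\sum_y\sum_{j\bmod n_y}(\!(j/n_y)\!)\{-\bar c_yj/n_y\}=-\sum_ys(c_y,n_y).
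\]
The lemma follows because $\dim G=r+2|R_+|$.
\end{proof}

\begin{proposition}\label{pro:chars}
Put $\Xi=e\bigl(-\ip{\xi}{\bar\gamma}-\sum_yc_y|\delta_y|^2/2n_y\bigr)$. As rational functions of $e(\xi/N)\in T$,
\begin{align}
\ch_\phi\LD&=\Xi\,\exp(N\omega_0),\label{eq:chL}\\
\prod_{\alpha\in R}\ch_\phi\lambda_{-1}(\mathcal V_\alpha^*)&=\varepsilon^{|R_+|}\,\Xi^h\exp(hN\omega_0)\prod_{\alpha\in R}(1-u^\alpha)^{1-\tg}\prod_{y\in S}\frac{\Delta(v_y)}{\Delta(u)}.\label{eq:euler}
\end{align}
\end{proposition}

\begin{proof}
\emph{First part.} We use two standard facts \cite{Te98,Ku}. We have $\LD^{2h}\cong\det(Rp_*\ad)^{-1}$, and $\LD$ pulls back to $\boxtimes_x\cO(1)$ on a product $\prod_x\Gr_x$ of affine Grassmannians. The first fact shows that $c_1(\LD)=N\omega_0$ on $J$ and that $T$ acts with weight $-N\bar\gamma$.

The scalar by which $\phi_0$ acts is constant on $J$. We compute it at $\cO(\sum\delta_y[y])$, which is an $f$-fixed point of the product of the $\Gr_x$ over $x\in\pi^{-1}(S^+)$. Choose local coordinates in which $f$ is linear. The linearization of $\LD$ pulls back to the one given by permuting the factors and rotating loops. Indeed, both are trivial at the base point, and the product is connected and ind-projective.

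The ratio of $\det R\Gamma(\cO(jx))$ to $\det R\Gamma(\cO)$ is $(T_xX)^{j(j+1)/2}$. So the weight of loop rotation on $\cO(1)$ at our point is
\[
-\frac1{2h}\sum_{\alpha\in R}\frac{\ip{\alpha}{\delta_y}(\ip{\alpha}{\delta_y}+1)}2=-\frac{|\delta_y|^2}2 .
\]
The orbit $[y]$ therefore contributes $\zeta_y^{-|\delta_y|^2/2}$, and \eqref{eq:chL} follows.

\emph{Second part.} Fix $\alpha\in R_+$ and consider the two factors $\pm\alpha$ in \eqref{eq:euler}. Dualizing inverts the eigenvalues and changes the sign of $\omega$. As in Lemma \ref{lem:det}, their product is its degree zero part $E_\alpha$ times
\[
\exp\Bigl(-N\Bigl(\frac{u^{-\alpha}}{1-u^{-\alpha}}+\frac{u^{\alpha}}{1-u^{\alpha}}\Bigr)\omega(\alpha^2)\Bigr)=\exp\bigl(N\omega(\alpha^2)\bigr).
\]
Put $\eta=\ip{\alpha}{\xi}$, $j_y=\ip{\alpha}{\delta_y}$, $\eta_y=(\eta+c_yj_y)/n_y$ and $M=\cO(\sum_y j_y[y])$. Products over $y$ below run over $S^+$. By Serre duality,
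\[
E_\alpha=\det(-\phi\mid R\Gamma(M))^{-1}\cdot\frac{\det(1-\phi\mid R\Gamma(M))}{\det(1-\phi\mid R\Gamma(M\otimes K_X))}.
\]
Twisting by $[y]$ adds $N_y$ lines to $R\Gamma$, which $\phi$ permutes cyclically. If $\phi^{N_y}$ acts on them by $z$, they contribute $1-z$ to $\det(1-\phi)$ and $-z$ to $\det(-\phi)$. Since $K_X=\pi^*K_{\X}\otimes\cO(\sum_y(n_y-1)[y])$ equivariantly, the fraction equals
\[
(1-e(\eta))^{2-2\tg}\prod_y\frac{1-e(\eta_y)}{1-e(\eta)}.
\]
In the same way,
\[
\det(-\phi\mid R\Gamma(M))=\frac{(-e(\eta/N))^{1-g}}{\det(f\mid H')}\prod_y(-1)^{j_y}\,e\Bigl(\frac{j_y\eta}{n_y}+\frac{c_yj_y(j_y+1)}{2n_y}\Bigr).
\]
Using \eqref{eq:hurwitz} and $\dim H'=g-\tg$ we obtain
\[
E_\alpha=\varepsilon\,\bigl((1-u^\alpha)(1-u^{-\alpha})\bigr)^{1-\tg}\prod_y(-1)^{j_y}\,e\Bigl(-\frac{j_y\eta}{n_y}-\frac{c_yj_y^2}{2n_y}\Bigr)\frac{\sin\pi\eta_y}{\sin\pi\eta}.
\]
Now multiply over $\alpha\in R_+$. The signs cancel, because $\ip{2\rho}{\delta_y}$ is even.
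\end{proof}

\section{Hecke Transformations}\label{sec:hecke}

\subsection{Modifications along an Orbit}

Let $\cT_a=Rp_*\ad_a[1]$ be the tangent complex of $\fN_a$, and put $\cT=\cT_0$. We pull all complexes back to $\fP=\fP_{S^+}$. This does not change their cohomology, since the fibres are flag varieties.

Call an equivariant complex on $\fP$ \emph{tautological} if its underlying complex is obtained from $\cT$ and the $L_x^\mu$ by tensor products, shifts, cones and summands. For such $\cF$ the total cohomology of $\LD^k\otimes\cF$ is finite dimensional. This follows from the Borel--Weil--Bott theorem and the finiteness lemma in \cite[\S1]{TW}.

Let $K$ be the complexified Grothendieck ring of tautological complexes. Write $\cF_1\equiv\cF_2$ if $\chi_f(\fP,\LD^k\otimes(\cF_1-\cF_2)\otimes\cF)=0$ for all $\cF\in K$. This is congruence modulo an ideal. For $y\in S^+$ define a ring homomorphism
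\[
\ell_y:\C[T][[t]]\to K[[t]],\qquad\ell_y(v^\mu)=\bigotimes_{x\in[y]}L_x^\mu .
\]

\begin{lemma}\label{lem:orbit}
For any function $a:S^+\to A$ we have $\Sym_t\cT_a\equiv\Sym_t\cT\cdot\prod_y\ell_y(\tau_{y,a_y})$.
\end{lemma}

\begin{proof}
Both $\ad$ and $\ad_a$ contain the adjoint bundle of $\fP$. Filtering the quotients by root spaces and using \eqref{eq:parahoric}, we get
\[
\cT_a=\cT+\sum_y\Bigl(\sum_{\ip{\alpha}{a_y}>0}\ \bigoplus_{x\in[y]}L_x^\alpha-\sum_{\ip{\alpha}{a_y}=-1}\ \bigoplus_{x\in[y]}L_x^\alpha\otimes T_xX\Bigr).
\]
The operation $\Sym_t$ takes sums to products. The symmetric algebra of $\bigoplus_{x\in[y]}L_x^\alpha$ is a direct sum of monomials, which $f$ permutes. Only fixed monomials contribute to a trace, and these are the powers of $\ell_y(v^\alpha)$. Hence $\Sym_t\bigoplus_xL_x^\alpha\equiv\ell_y(1-t_yv^\alpha)^{-1}$. The other terms are treated in the same way, since $f$ acts on $\bigotimes_{x\in[y]}T_xX$ by $\zeta_y$.
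\end{proof}

Enlarge the Iwahori subgroup at every point of $[y]$ to the minimal parahoric subgroup of one fixed simple affine root. This gives a map $\fP\to\fP'$ which is a fibre product of $N_y$ bundles of projective lines. Let $\Omega$ be its relative canonical bundle.

\begin{lemma}\label{lem:reflection}
Let $\mathcal K$ be the product of $\LD^k$ with a tautological equivariant line bundle, and let $j$ be its degree on each of these lines. If $\cF$ is tautological and pulled back from $\fP'$, then
\[
\chi_f(\fP,\mathcal K\otimes\cF)=-\chi_f(\fP,\mathcal K\otimes\Omega^{j+1}\otimes\cF).
\]
\end{lemma}

\begin{proof}
Both sides vanish for $j=-1$, and by symmetry we may assume $j\geq0$. On one projective line there is a canonical isomorphism $H^0(\mathcal K)\cong H^1(\mathcal K\otimes\Omega^{j+1})$ \cite{De}. By the Künneth formula, the direct image of $\mathcal K$ is isomorphic to the $N_y$'th direct image of $\mathcal K\otimes\Omega^{j+1}$, and all other direct images vanish. The isomorphism depends only on an ordering of $[y]$, and it changes by the sign of a permutation. Since $f$ acts on $[y]$ as an $N_y$-cycle, the total sign is $(-1)^{N_y}(-1)^{N_y-1}=-1$.
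\end{proof}

For a simple root $\alpha$ of $G$ we have $\Omega=\ell_y(v^{-\alpha})$. The bundle $L_x^\mu$ has degree $\ip{\mu}{\alpha^\vee}$, while $\LD$ and $\cT$ come from $\fP'$. Consequently
\begin{equation}\label{eq:anti}
\chi_f\Bigl(\fP,\LD^k\otimes\Sym_t\cT\otimes\prod_y\ell_y(v^{\mu_y-\rho})\Bigr)\quad\text{is $W$-anti-invariant in each }\mu_y .
\end{equation}

Given irreducible representations $V_y$ of $G$ for $y\in S$, put
\[
\cE=\LD^k\otimes\bigotimes_{y\in S}\bigotimes_{x\in[y]}E_x(V_y),\qquad Z\bigl((V_y)\bigr)=\chi_f(\fN,\cE\otimes\Sym_t\cT).
\]
Here $E_x(V_y)$ is associated with the universal bundle at $x$, and $f$ permutes the factors. We identify representations with their characters, and extend $Z$ multilinearly and $t$-adically to $\C[T]^W[[t]]$.

\begin{proposition}\label{pro:reduce}
For the insertions \eqref{eq:U} we have $\chi_f(\fN_a,\LD_{k,a}\otimes\Sym_t\cT_a)=Z\bigl((U_y)\bigr)$.
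\end{proposition}

\begin{proof}
By Lemma \ref{lem:orbit} the left side is $\chi_f\bigl(\fP,\LD^k\otimes\Sym_t\cT\otimes\prod_y\ell_y(v^{ka_y}\tau_{y,a_y})\bigr)$. For dominant $\mu$, the bundle $\ell_y(v^\mu)$ has direct image $\bigotimes_xE_x(V)$, where $V$ has highest weight $\mu$, and no higher direct images. By \eqref{eq:anti} and Weyl's character formula, inserting $\ell_y(v^\mu)$ for arbitrary $\mu$ amounts to inserting $\sum_ww\bigl(v^\mu/\prod_{\alpha\in R_+}(1-v^{-\alpha})\bigr)$ in $Z$.
\end{proof}

\subsection{The Bethe Equations}

Fix the irreducible representations $V_y$, and write $\fP_o=\fP_{\{o\}}$. Define a $\C[[t]]$-linear functional on $\C[T][[t]]$ by
\[
I(\psi)=\chi_f\bigl(\fP_o,\cE\otimes\Sym_t\cT\otimes\ell_o(u^{-\rho}\psi)\bigr).
\]
By \eqref{eq:anti} we have $I(w\psi)=\sgn(w)I(\psi)$. Hence
\begin{equation}\label{eq:ZI}
Z\bigl((V_y)\bigr)=I(u^\rho)=I(\Delta)/|W| .
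\end{equation}
For $\beta\in\Qv$ put
\[
\Pi_\beta=e(-\ip{\beta}{b(\xi)})=u^{-\kappa\beta}\prod_{\alpha\in R}(1-qu^\alpha)^{\ip{\alpha}{\beta}} .
\]

\begin{proposition}\label{pro:bethe}
We have $I(\Pi_\beta\psi)=I(\psi)$ for all $\beta\in\Qv$. The series $I(\psi)$ depends only on the values $\psi(u_\nu)$ for regular $\nu\in P/\kappa\Qv$, and these values can be prescribed arbitrarily in $\C[[t]]$.
\end{proposition}

\begin{proof}
Let $a'$ be supported at $o$, with value in the interior of the wall $\ip{\vartheta}{\cdot}=1$ of $A$. The corresponding factor in Lemma \ref{lem:orbit} is the unit
\[
\tau=(1-qu^{-\vartheta})\prod_{\alpha\in R_+}(1-qu^\alpha)^{-1}.
\]
Thus $I(\tau u^\mu)=\chi_f(\fP,\cE\otimes\Sym_t\cT_{a'}\otimes\ell_o(u^{\mu-\rho}))$.

Apply Lemma \ref{lem:reflection} to the affine simple root along $[o]$. The complex $\cT_{a'}$ and the bundles $E_x(V_y)$ come from $\fP'$. We have $\Omega\cong\ell_o(u^\vartheta)$, because $\Gamma$ acts trivially on $\bigotimes_{x\in[o]}T_xX$. On each line $\LD$ has degree one and $L_x^\mu$ has degree $-\ip{\mu}{\vartheta}$. Since $\ip{\rho}{\vartheta}=h-1$, we get $j+1=\kappa-\ip{\mu}{\vartheta}$. With anti-invariance under the reflection $s_\vartheta$ this gives
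\[
I(\tau u^\mu)=-I(\tau u^{s_\vartheta\mu+\kappa\vartheta})=I\bigl(s_\vartheta(\tau)u^{\mu-\kappa\vartheta}\bigr).
\]
A positive root $\alpha\neq\vartheta$ has $\ip{\alpha}{\vartheta}\in\{0,1\}$, and $s_\vartheta$ exchanges the roots with $\ip{\alpha}{\vartheta}=1$ and those with $\ip{\alpha}{\vartheta}=-1$. Hence $s_\vartheta(\tau)u^{-\kappa\vartheta}=\Pi_\vartheta\tau$. This proves the first claim for $\beta=\vartheta$. It follows for all $\beta$, because $W\vartheta$ generates $\Qv$.

So $I$ factors through the $t$-adically complete ring $\mathcal R=\C[T][[t]]/(\Pi_\beta-1)_{\beta\in\Qv}$. Modulo $t$ this is the ring of functions on the finite set $\{e(\nu/\kappa):\nu\in P/\kappa\Qv\}$. By Nakayama's lemma, $\mathcal R$ is generated by $|P/\kappa\Qv|$ elements over $\C[[t]]$, and evaluation at the $u_\nu$ maps it onto the free module of that rank. Evaluation is therefore an isomorphism, and $I(\psi)=\sum_\nu I_\nu\psi(u_\nu)$ with unique $I_\nu\in\C[[t]]$. Anti-invariance gives $I_{w\nu}=\sgn(w)I_\nu$, so $I_\nu=0$ unless $\nu$ is regular.
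\end{proof}

\section{Localization}\label{sec:loc}

We first recall the Harder--Narasimhan stratifications. Let $\fY$ be $\fN_a$ or $\fM_a$, for any rational weights $a$. When $a=0$ the stratification is a $\Theta$-stratification, in which the strata are open substacks of the stack of maps $[\mathbb A^1/\C^*]\to\fY$ \cite[\S1]{HL}.

In general, $\fY$ is open and closed in the fixed point stack of the Galois group of a ramified cover $X'\to X$, acting on bundles or Higgs bundles on $X'$ \cite{BS,BKV}. Taking fixed points commutes with mapping stacks and preserves open and closed immersions. So $\fY$ inherits a $\Theta$-stratification; compare \cite[\S9]{Te00}. We may take $X'$ Galois over $\X$, which shows that $\Gamma$ preserves the strata.

The strata are labelled by dominant rational $\sigma\in\ft_\R$ with bounded denominators. The centre $\fZ_\sigma$ of a stratum parametrizes semistable objects with structure group $L=Z_G(\sigma)$ and parabolic slope $\sigma$. In particular $\fZ_0=\fY^{ss}$. If an $L$-bundle has degree $\gamma$ and flags in positions $w_x\in W_L\backslash W$, its parabolic slope is the projection of $\gamma-\sum_xw_xa_x$ to the centre of the Lie algebra of $L$. On such an object $\sigma$ acts on $\LD$ with weight $-\ip{\sigma}{\gamma}$ and on $L_x^\mu$ with weight $\ip{\sigma}{w_x\mu}$.

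Let $\cT^\pm$ be the parts of positive and negative $\sigma$-weight of the tangent complex of $\fY$ along $\fZ_\sigma$. Put
\[
\mathbb E_\sigma=\Sym\bigl((\cT^+)^*\oplus\cT^-\bigr)\otimes\det(\cT^-)[-\rank\cT^-].
\]
All generators of this symmetric algebra have negative weight. Only the weight zero part of a complex on $\fZ_\sigma$ has cohomology.

\begin{theorem}[{\cite[\S2.1]{HL}; see \cite{Te00,TW} for smooth stacks}]\label{thm:NAL}
Let $\cF$ be a perfect complex on a quasi-smooth stack $\fY$ with a $\Theta$-stratification. Suppose that $R\Gamma(\fZ_\sigma,\cF\otimes\mathbb E_\sigma)$ is finite dimensional for all $\sigma\neq0$ and zero for almost all. Then $R\Gamma(\fY,\cF)$ is finite dimensional if and only if $R\Gamma(\fY^{ss},\cF)$ is, and in that case
\[
\chi(\fY,\cF)=\sum_\sigma\chi(\fZ_\sigma,\cF\otimes\mathbb E_\sigma).
\]
\end{theorem}

We apply this to the quotient of $\fY$ by $\Gamma$ or by $\To\times\Gamma$, twisting $\cF$ by all characters. This gives the same formula for $\chi_f$, in each $\To$-weight.

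\begin{proposition}\label{pro:ss}
The series \eqref{eq:index} is well defined and equals $\chi_f(\fN_a,\LD_{k,a}\otimes\Sym_t\cT_a)$.
\end{proposition}

\begin{proof}
The second series is the graded trace of $f$ on the cohomology of $\LD_{k,a}$ over all of $\fM_a$. Let $\sigma\neq0$. The weight of $\LD_{k,a}$ on $\fZ_\sigma$ is $-k|\sigma|^2\leq0$.

The tangent complex of $\fM_a$ is an extension of $\cT_a$ by its dual. Let $\ad_{a,j}$ be the weight $j$ part of $\ad_a$. The weight $-j$ part of the tangent complex has rank
\[
-\chi(\ad_{a,j})-\chi(\ad_{a,-j})\geq2(g-1)\rank\ad_{a,j},
\]
because the Killing form embeds $\ad_{a,j}$ in the dual of $\ad_{a,-j}$. So $\det\cT^-$ has negative weight, and $\LD_{k,a}\otimes\mathbb E_\sigma$ has no cohomology. Now apply Theorem \ref{thm:NAL}.
\end{proof}

\subsection{The Non-Abelian Strata}

We stratify $\fP_o$ using a rational weight $\epsilon$ along $[o]$ with $N\epsilon\in A^\circ$. By Riemann--Roch, $\LD^k\otimes\det\cT^-$ has weight $-\kappa|\sigma|^2+O(|\sigma|)$. The weights of $\Sym^j\cT$, $E_x(V_y)$ and $L_x^\mu$ are $O(|\sigma|)$. The centres are smooth of finite type and have proper good moduli spaces \cite[\S8]{AHH}. Hence Theorem \ref{thm:NAL} writes each coefficient of $I(\psi)$ as a finite sum over the components of the centres.

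The automorphism $f$ permutes the positions $w_x$, $x\in[o]$, cyclically. Only components on which they all agree contribute to the trace. After conjugation we may take $w_x=1$, allowing $\sigma$ to be non-dominant. The components are then stacks $\fZ_{L,\gamma}$ of semistable $L$-bundles of degree $\gamma\in\pi_1(L)$ with reductions to $B\cap L$ along $[o]$. For every $\gamma\in\Qv$ no root vanishes on $\gamma-N\epsilon$. So each $\fZ_{T,\gamma}$ occurs exactly once, and it is the stack of all $T$-bundles of degree $\gamma$.

\begin{proposition}\label{pro:nonabelian}
There is an integer $M$ such that the components with $L\neq T$ contribute zero to $I(\psi)$ for every $\psi\in\Delta^M\C[T][[t]]$.
\end{proposition}

\begin{proof}
Fix such a component $\fZ=\fZ_{L,\gamma}$. Let $\mathcal P$ be the equivariant $T$-bundle on $\fZ$ whose associated line bundles are the $\ell_o(u^\mu)$.

\emph{First part.} Suppose that a point $E$ of $\fZ$ admits a lift $\phi$ of $f$ preserving the flags, and that $\phi$ acts on $\mathcal P_E$ by $u\in T$. We claim that $\Delta(u)=0$.

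The automorphism $\phi^N$ of $E$ preserves the flags. At each $x\in[o]$ its image under $B\cap L\to T$ is $u$. Assume $\Delta(u)\neq0$. The centralizer of $u$ is then $T$, because $G$ is simply connected. The invariant polynomials of $\phi^N$ are constant on $X$, so $\phi^N$ is everywhere conjugate to $u$. Hence $\{z\in E:\phi^Nz=zu\}$ is a reduction of $E$ to $T$. It induces the given flags, since an element of $B\cap L$ with image $u$ is conjugate to $u$ in $B\cap L$. So the induced point of $\fP_o$ lies in a stratum with Levi subgroup $T$. This contradicts $L\neq T$.

\emph{Second part.} Choose a faithful representation $V$ of $G$. For large $j$ the bundles $E(V)(j[o])$, $E\in\fZ$, are globally generated and have no $H^1$. Their sections form an equivariant vector bundle on $\fZ$, of rank $n$ say. Let $Y$ be the fibre product of its frame bundle with $\mathcal P$. By the usual Quot scheme construction $Y$ is a smooth quasi-projective scheme, and
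\[
[\fZ/\Gamma]=[Y/(\GL_n\times T\times\Gamma)].
\]
Let $\mathsf D=(\C^*)^n\times T\times\Gamma$. By the splitting principle, $K([\fZ/\Gamma])\otimes\C$ embeds in $K_{\mathsf D}(Y)\otimes\C$, which is an algebra over $\C[\mathsf D]$.

Thomason's concentration theorem \cite[Théorème 2.1]{Th} says that the localization of this algebra at an element of $\mathsf D$ vanishes if that element has no fixed point in $Y$. By the Nullstellensatz, a function that vanishes at all elements having a fixed point is therefore nilpotent in the algebra. Let $1_f$ be the indicator function of $f\in\Gamma$. By the first part, $1_f\Delta(u)$ is such a function.

Multiplication by $1_f$ does not change $\chi_f$. So there is an $M$ with $\chi_f(\fZ,\cF\otimes\ell_o(\Delta^M))=0$ for every equivariant perfect complex $\cF$. Only a perfect summand of $\mathbb E_\sigma$ enters any given coefficient of $I(\psi)$. The contribution of $\fZ$ therefore vanishes.

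\emph{Third part.} The exponent $M$ depends only on $\fZ$ and $\mathcal P$ with their $\Gamma$-actions. Take $y\notin S^+$ and a central cocharacter $\beta$ of $L$. Twisting by $\cO(\beta[y])$ is an equivariant isomorphism $\fZ_{L,\gamma}\cong\fZ_{L,\gamma+N\beta}$ preserving $\mathcal P$. The elements $N\beta$ form a subgroup of finite index in $\pi_1(L)$, and there are finitely many $L$. So one $M$ works for all components.
\end{proof}

\subsection{Application of Localization}

We need a form of Poisson summation. Let $d\xi$ be the Haar probability measure on $\ft_\R/N\Qv$.

\begin{lemma}\label{lem:poisson}
Let $\Phi$ be a power series in $t$ whose coefficients are Laurent polynomials in $e(\xi/N)$. Then
\[
\sum_{\beta\in\Qv}\int\Phi\,\Pi_\beta\,d\xi=N^{-r}\sum_{\nu\in P/N\kappa\Qv}\frac{\Phi(\xi_\nu)}{\det H(u_\nu)} .
\]
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is independent of $t$. For small real $q$, the map $b$ is real on $\ft_\R$. It induces a covering $\ft_\R/N\Qv\to\ft_\R/P$, with Jacobian $N^r\det H$ for the Haar probability measures. The integrals are the Fourier coefficients of the push-forward of $\Phi\,d\xi$. Their sum is the density of this push-forward at the origin, which is the right side. The density is smooth jointly in $q$ and the point, so its Fourier series may be differentiated termwise in $q$. This gives the identity of power series.
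\end{proof}

For regular $\nu$ put $Z_\nu=\theta(u_\nu)^{1-\tg}\prod_{y\in S}\cG_y(\nu,V_y)$.

\begin{lemma}\label{lem:periodic}
The series $Z_\nu$ is invariant under $W\ltimes\kappa\Qv$.
\end{lemma}

\begin{proof}
For $W$ this is clear. Replace $\nu$ by $\nu+\kappa\beta$, and replace the summation variable $\delta$ by $\delta-\bar c_y\beta$. Then $u_\nu$ and $v_\delta$ do not change, and $\Psi_y(\delta)$ is multiplied by
\[
e\Bigl(\frac{\bar c_y}{n_y}\Bigl(\frac{\kappa|\beta|^2}2+\ip{\nu}{\beta}\Bigr)\Bigr).
\]
The inner bracket is an integer. The monodromy of $\pi$ around $y$ is $f^{N_y\bar c_y}$. The product of these monodromies is trivial, because $\Gamma$ is abelian. Hence $\sum_y\bar c_y/n_y\in\Z$, and the product of the factors is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{pro:ss} and \ref{pro:reduce} and multilinearity, it suffices to prove
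\begin{equation}\label{eq:goal}
Z\bigl((V_y)\bigr)=\sum_{\nu\in P\cap\kappa A^\circ}Z_\nu .
\end{equation}
Take $M\geq2\tg+|S|$ as in Proposition \ref{pro:nonabelian}. For regular $\nu$ the series $\Delta(u_\nu)$ is a unit. By Proposition \ref{pro:bethe} we can choose $\psi\in\Delta^M\C[T][[t]]$ with $\psi(u_\nu)=\Delta(u_\nu)$ for all regular $\nu$. Then $I(\psi)=I(\Delta)$, and $I(\psi)$ is the sum of the contributions of the stacks $\fZ_{T,\gamma}$.

\emph{First part.} The stack $\fZ_{T,\gamma}$ is a $T$-gerbe over a component of $\Pic_T$. The $T$-invariant part of a complex descends equivariantly to this projective manifold, with the same cohomology. We apply the holomorphic Lefschetz formula \cite{AS} there and pull back by the covering of Lemma \ref{lem:cover}. The Todd class is one. The degree of the covering and the normal bundle give the factor $N^{-r}C^{-r}$. Taking $T$-invariants becomes taking the constant term $\mathrm{CT}$ in $e(\xi/N)$. Thus
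\begin{equation}\label{eq:lefschetz}
I(\psi)=N^{-r}C^{-r}\sum_{\mathcal I}\mathrm{CT}\int_J\ch_\phi\bigl(\cE\otimes\Sym_t\cT\otimes\ell_o(u^{-\rho}\psi)\otimes\mathbb E_\sigma\bigr).
\end{equation}

The restriction of $F$ to $J\times\{x\}$ is topologically trivial. The trace of $\phi$ on a tensor product over $[y]$ is the trace of $\phi^{N_y}$ on one factor. Hence
\[
\ch_\phi\cE=(\ch_\phi\LD)^k\prod_{y\in S}V_y(v_y),\qquad\ch_\phi\ell_o(u^{-\rho}\psi)=u^{-\rho}\psi(u).
\]
We also have $\Sym_t\cT=\prod_{\alpha\in R_0}\lambda_{-t}(\mathcal V_\alpha)$ on $J$.

The part of non-zero weight in the tangent complex of $\fP_o$ is $\sum_{\alpha\in R_+}\bigoplus_{x\in[o]}L_x^\alpha-\sum_{\alpha\in R}\mathcal V_\alpha$. So $\ch_\phi\mathbb E_\sigma$ is the expansion, in the direction of negative $\sigma$-weight, of the rational function
\[
\prod_{\alpha\in R_+}(1-u^{-\alpha})^{-1}\prod_{\alpha\in R}\ch_\phi\lambda_{-1}(\mathcal V_\alpha^*).
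\]
By \eqref{eq:euler} and the choice of $M$, the product of this function with $\psi$ has coefficients that are Laurent polynomials divisible by $\Delta(u)$. In particular the direction of expansion no longer matters.

\emph{Second part.} We substitute Lemma \ref{lem:det} and Proposition \ref{pro:chars} in \eqref{eq:lefschetz}. The exponentials multiply to $\exp\omega(NH(u))$, whose integral is $N^{r\tg}(\det H(u))^{\tg}$ by \eqref{eq:gauss}. By Lemma \ref{lem:dedekind} all powers of $N$ cancel, and the remaining constants are those in the $\Psi_y$. The terms depending on the degree combine to
\[
\Xi^\kappa\prod_{\alpha\in R}(1-qu^\alpha)^{\ip{\alpha}{\bar\gamma}}
=\Pi_{\delta_o}\prod_{y\in S}e\Bigl(-\frac{\kappa c_y|\delta_y|^2+2\ip{b(\xi)}{\delta_y}}{2n_y}\Bigr).
\]
Let $\cG_y(\xi)$ be the sum in Definition \ref{def:local} over the chosen representatives, with $(\xi_\nu,\nu,U)$ replaced by $(\xi,b(\xi),V_y)$. We have shown that
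\[
I(\psi)=\sum_{\beta\in\Qv}\int\Phi\,\Pi_\beta\,d\xi,\qquad
\Phi=\frac{\psi(u)}{\Delta(u)}\,\det H(u)\;\theta(u)^{1-\tg}\prod_{y\in S}\cG_y(\xi).
\]
Since $\Phi$ is divisible by $\Delta(u)$, it vanishes at $\xi_\nu$ when $\nu$ is not regular. Lemmas \ref{lem:poisson} and \ref{lem:periodic} now give
\[
I(\Delta)=I(\psi)=N^{-r}\sum_{\substack{\nu\in P/N\kappa\Qv\\ \nu\text{ regular}}}Z_\nu=|W|\sum_{\nu\in P\cap\kappa A^\circ}Z_\nu .
\]
By \eqref{eq:ZI} this is \eqref{eq:goal}.
\end{proof}

\subsection{Fixed Determinant}

\begin{proof}[Proof of Theorem \ref{thm:vb}]
\emph{First part.} We prove \eqref{eq:shift} and omit the index $y$. The weight $a$ is minuscule or zero, and $|a|^2=d(m-d)/m$. For $a'\in Wa$ let $R(a')$ be the set of roots with $\ip{\alpha}{a'}=1$. It has $d(m-d)$ elements, and their sum is $ha'$. Sum over the stabilizer of $a$ first in \eqref{eq:U}. Weyl's denominator formula gives
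\begin{equation}\label{eq:minuscule}
U(v)=\sum_{a'\in Wa}\frac{v^{ka'}\tau_{a'}(v)}{\prod_{R(a')}(1-v^{-\alpha})},\qquad
1=\sum_{a'\in Wa}\frac1{\prod_{R(a')}(1-v^{\alpha})}.
\end{equation}

Let $\delta\in\Qv$, $v=v_\delta$ and $v'=v_{\delta-a'}$, so that $v'^\alpha=v^\alpha\zeta^{-\ip{\alpha}{a'}}$. The definition of $D$ and the Bethe equation give
\[
D(\zeta z)=\frac{1-\zeta z}{(1-z^n)^{1/n}}\,D(z),\qquad
\prod_{\alpha\in R}(1-qu_\nu^\alpha)^{\ip{\alpha}{a'}/n}=e\Bigl(\frac{\ip{\kappa\xi_\nu-\nu}{a'}}n\Bigr).
\]
It follows that
\[
\Psi(\delta-a')=e\Bigl(-\frac{\kappa c|a|^2}{2n}\Bigr)\,v^{\kappa a'}\tau_{a'}(v)\,\Psi(\delta).
\]
The roots orthogonal to $a'$ contribute equally to $\Delta(v)$ and $\Delta(v')$. Hence
\[
\frac{\Delta(v')}{\prod_{R(a')}(1-v'^\alpha)}=(-1)^{d(m-d)}\,e\Bigl(\frac{hc|a|^2}{2n}\Bigr)\,v^{-ha'}\frac{\Delta(v)}{\prod_{R(a')}(1-v^{-\alpha})}.
\]
The denominators are units, because $v^{n\alpha}=v'^{\,n\alpha}=u_\nu^\alpha$ and $\nu$ is regular. Multiply the last two identities and sum over $\delta$ and $a'$. Since $\Qv-a'=\Qv-a$, the two identities in \eqref{eq:minuscule} give \eqref{eq:shift}.

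\emph{Second part.} Assume that $\deg\Lambda$ is prime to $m$. Pullback along the gerbe $\fM_a^{ss}\to\M$ preserves cohomology, so Theorem \ref{thm:main} applies for $k'\geq0$.

The holomorphic symplectic form of $\M$ is $\Gamma$-invariant and has degree one in the Higgs field. Its top power trivializes $K_\M$ and has degree $(m^2-1)(g-1)$. The Hitchin map $\mathsf h:\M\to\mathcal A$ is projective, and $\mathcal A$ is a vector space with positively graded coordinates. The relative Kodaira vanishing theorem gives $H^i(\M,\LD_\Lambda^{k'})=0$ for $i,k'\geq1$.

For any $k'$, the complex $R\mathsf h_*\LD_\Lambda^{k'}$ has a finite free resolution equivariant under $\To\times\Gamma$. Its graded trace is therefore rational. On free modules one checks that $R\mathcal Hom(\,\cdot\,,K_{\mathcal A}[\dim\mathcal A])$ replaces $(t,f)$ by $(t^{-1},f^{-1})$ in this rational function. By Grothendieck duality the same functor sends $R\mathsf h_*\LD_\Lambda^{k'}$ to $R\mathsf h_*(\LD_\Lambda^{-k'}\otimes K_\M)[\dim\M]$. Since $\dim\M$ is even, this is \eqref{eq:duality}.
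\end{proof}

\section{Quantum Topology}\label{sec:QT}

\begin{proof}[Proof of Corollary \ref{cor:galois}]
All $n_y$ equal one. Thus $t_y=q$, $\zeta_y=1$ and $\cG_y(\nu,U_y)=U_y(u_\nu)$. The right side of \eqref{eq:main} for $(X,f)$ is then the right side for $(\X,1)$ evaluated at $q$. Note that $\tg\geq2$ by \eqref{eq:hurwitz}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
As a series in $q$, the right side of \eqref{eq:main} involves only $G$, $k$, $\tg$ and the triples $(n_y,c_y,a_y)$. Near the fibre over $y$, the manifold $M_f$ is the mapping torus of the rotation of a disc by $\zeta_y$. This oriented fibred solid torus determines $(n_y,c_y)$, which proves the first claim.

Since $g\geq2$, the base orbifold is hyperbolic. Every homeomorphism between closed Seifert manifolds with hyperbolic base is homotopic to a fibre preserving homeomorphism \cite[Theorem 3.9]{Sc}. This proves the second claim.
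\end{proof}

\begin{remark}
By Proposition \ref{pro:ss}, the constant term of \eqref{eq:index} is $\chi_f(\fN_a,\LD_{k,a})$. This is the trace on the Verlinde space of the same level; we do not find the sign and the shift of level stated in \cite[\S4]{AM}. Such traces give the Witten--Reshetikhin--Turaev invariants of finite order mapping tori studied in \cite{An}. At $q=0$ the local factors are ordinary Gauss sums, of the kind found for Seifert manifolds by Hansen and Takata \cite{HT}.
\end{remark}

\subsection{The Hyperelliptic Involution}

We end with an example of even order. Let $G=\SL(2,\C)$, let $a=0$, and let $f$ be a hyperelliptic involution. Then $\tg=0$ and $q=t^2$. There are $2g+2$ branch points, each with $(n,c)=(2,1)$, $s(c,n)=0$ and $D(z)=(1+z)^{-1/2}$. The two terms of $\cG_y(j)$ cancel when $j+k$ is even and agree when it is odd. Hence
\[
\chi_\To(\fM_0^{ss},\LD^k,f)=\sum_{\substack{1\leq j\leq k+1\\ j+k\text{ odd}}}\frac{\theta_j}{\bigl((1+t)(1+\cos\pi\eta_j)(1+2t\cos\pi\eta_j+t^2)\bigr)^{g+1}} .
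\]
For $k=1$ only $j=2$ occurs. The Bethe equation gives $2\cos\pi\eta_2=-(1+q)$ and $\theta_2=(1-q^2)^3/2$. The index is
\[
\frac{2^g}{(1-t^2)^{2g-1}(1+t^2)^{g-2}} .
\]
This is $2^g$ times the graded trace of $f$ on the functions on the Hitchin base $H^0(X,K_X^2)$, whose eigenspaces have dimensions $2g-1$ and $g-2$.

\end{document}
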